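\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{Sums of Projections and the Storage-Retrieval Tradeoff in Private Information Retrieval Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A private information retrieval (PIR) system with $N$ servers stores $s$ bits per bit of data, and downloads $d$ bits per bit of the requested message. We study this tradeoff as the number of messages grows, allowing the storage code to be nonlinear and to mix the messages. Every code satisfies $1/s+1/d\le 1$, and we determine exactly when equality can be attained: this is possible if and only if $s$ times the identity operator is a sum of $N$ orthogonal projections. The ``if'' part is a linear code construction. The ``only if'' part is a rigidity theorem, which extracts a modular lattice of common informations from any sequence of codes attaining equality. With four servers, the admissible overheads are $2$ and $2\pm 2/m$, $m\geq 1$. With five or more, they form an interval and two infinite sequences. Consequently, for every $N\ge4$, the tradeoff region cannot be described by finitely many linear, or even polynomial, inequalities.
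\end{abstract}

\section{Introduction}
In private information retrieval \cite{chor}, a user downloads one of $K$ messages from $N$ servers, and no single server may learn which one. Sun and Jafar \cite{sj} found the minimum download when every server holds all the data. With less storage the download must grow, and the basic question is by how much. Let $s$ be the total storage divided by the size of the data, and let $d$ be the total download divided by the size of one message.

The answer is known for several classes of codes. Chan, Ho and Yamamoto \cite{chy} formulated the problem for a growing number of messages, and found the tradeoff within a class of linear schemes. The capacity was determined for messages encoded separately by a maximum distance separable (MDS) code in \cite{bu}, and for uncoded storage in \cite{akt}. The two constructions were unified in \cite{bau}. As $K\to\infty$, the unified code achieves
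\begin{equation}\label{eq:known}
(s,d)=\Big(\frac{T_2}{T_1},\frac{T_2}{T_2-T_1}\Big),\qquad 1\le T_1<T_2\le N,
\end{equation}
a finite set of points on the hyperbola $1/s+1/d=1$.

Much less is known for unrestricted codes, and the restrictions do matter. Joint encoding of the messages can beat separate encoding \cite{st,xu}. Nonlinear codes can beat linear ones, already for two servers and two messages \cite{sjm,tsc}. Tian \cite{tian} gave general bounds near the two ends of the tradeoff curve. Guo, Zhou and Tian \cite{gzt} gave a regime-wise 2-approximation, new codes, and linear programming bounds. They left open even the approximate download cost when storage is scarce.

In this work we allow arbitrary codes and let $K\to\infty$. Let $\Sigma_N$ be the set of $s$ for which $s$ times the identity is a sum of $N$ orthogonal projections. This set was computed by Kruglyak, Rabanovich and Samoilenko \cite{krs}. We prove three results.
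\begin{enumerate}
\item Every code satisfies $1/s+1/d\le1$ in the limit.
\item Linear codes attain equality at every $s>1$ in $\Sigma_N$. For $N\ge5$ this includes the whole interval $[\frac{N-2}{N-3},\,N-\frac{N-2}{N-3}]$.
\item No code, linear or not, attains equality at any other $s$.
\end{enumerate}
The third result is the main one. The gaps of $\Sigma_N$ come from the geometry of $N$ subspaces, and entropies of four or more random variables need not obey that geometry. We show that privacy restores it in an optimal code. We do not determine the exact download cost inside the gaps.

Section \ref{sec:model} defines the problem. Section \ref{sec:main} states the main theorem and the tools behind it. The codes are given in Section \ref{sec:codes}, the lower bound in Section \ref{sec:lower}, and the proof that it is strict in the gaps in Section \ref{sec:strict}. Section \ref{sec:concl} concludes, and three technical proofs are deferred to the appendices.

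\section{Problem Formulation}\label{sec:model}
We use the single-round model of \cite{gzt}, with $N\ge2$. The messages $W=(W_1,\dots,W_K)$ are independent and uniform, with $L\geq 1$ bits each. Server $n$ stores a function $S_n$ of $W$, with values in a set $\mathcal S_n$. To retrieve $W_k$, the user draws queries $Q^{[k]}=(Q_1^{[k]},\dots,Q_N^{[k]})$ independently of $W$. Server $n$ returns $A_n^{[k]}=\varphi_n(Q_n^{[k]},S_n)$, whose length $\ell_n$ in bits is determined by its query. All alphabets are finite. There are two requirements:
\begin{itemize}
\item \emph{Correctness:} $H(W_k\mid A_1^{[k]},\dots,A_N^{[k]},Q^{[k]})=0$ for every $k$.
\item \emph{Privacy:} for every $n$, the distribution of $Q_n^{[k]}$ does not depend on $k$.
\end{itemize}
The storage overhead and the download cost of the code are
\[
\frac1{KL}\sum_{n}\log_2|\mathcal S_n|\qquad\text{and}\qquad\frac1L\sum_n\mathbb E(\ell_n).
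\]
In the notation of \cite{gzt}, these are $N\bar\alpha/K$ and $N\bar\beta$.

A pair $(s,d)$ is \emph{achievable} if there is a sequence of codes with $K\to\infty$ whose two costs have upper limits at most $s$ and $d$. The message length may vary arbitrarily along the sequence. The achievable set is closed. We let $d_N(s)$ be the least $d$ for which $(s,d)$ is achievable, or $\infty$ if there is none. Throughout, $s>1$ and $t\triangleq s-1$.

We next recall the set $\Sigma_N$ from \cite{krs}. Put $\xi_0=0$ and $\xi_{j+1}=N/(N-\xi_j)$, so that
\[
\xi_1=1,\qquad \xi_2=\frac N{N-1},\qquad \xi_3=\frac{N-1}{N-2},\ \dots
\]
Then $\Sigma_2=\{0,1,2\}$ and $\Sigma_3=\{0,1,\frac32,2,3\}$. For $N\ge4$,
\begin{equation}\label{eq:sigma}
\Sigma_N=\{\xi_j,\ N-\xi_j: j\ge0\}\cup[\xi_\infty,N-\xi_\infty],\qquad
\xi_\infty=\frac{N-\sqrt{N^2-4N}}2 .
\end{equation}
Here $\xi_j$ increases to $\xi_\infty$, and $\xi_\infty\le\frac{N-2}{N-3}\le2$. Every rational point of $\Sigma_N$ is realized by projections on a finite-dimensional complex space \cite{krs,krs2}. A \emph{gap} is a connected component of $[0,N]\setminus\Sigma_N$.

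\section{The Main Result and Three Tools}\label{sec:main}

\subsection{The Characterization}
\begin{theorem}\label{thm:main}
For every $N\ge2$ and $s>1$,
\[
d_N(s)\ge\frac{s}{s-1},
\]
and equality holds if and only if $s\in\Sigma_N$.
\end{theorem}

For example, four servers attain the retrieval rate $1-1/s$ exactly at the overheads
\[
s=\tfrac43,\ \tfrac32,\ \tfrac85,\ \tfrac53,\ \tfrac{12}7,\ \dots,\ 2,\ \dots,\ \tfrac73,\ \tfrac{12}5,\ \tfrac52,\ \tfrac83,\ 3,\ 4 .
\]

\begin{corollary}
For $N\ge4$, the set of achievable pairs is not semialgebraic. In particular, it is not a polygon.
\end{corollary}
\begin{proof}
Otherwise the set of $s>1$ for which $(s,\frac{s}{s-1})$ is achievable would be a finite union of points and intervals. By Theorem \ref{thm:main} and \eqref{eq:sigma}, it has infinitely many components.
\end{proof}

\begin{remark}
The converse uses correctness only up to an error $o(L)$. By Fano's inequality, Theorem \ref{thm:main} therefore also holds for codes whose maximal error probability vanishes as $L\to\infty$.
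\end{remark}

\subsection{Limits of Entropies}
It is convenient to take limits once and for all. A \emph{system} is a sequence of finite probability spaces, indexed by $\nu$, each with a \emph{background} random variable $R_\nu$ and a \emph{scale} $\Lambda_\nu$, where $\Lambda_\nu\to\infty$. A \emph{variable} is a sequence $X=(X_\nu)$ of random variables on these spaces. Taking limits along a fixed nonprincipal ultrafilter, put
\[
h(X|G)=\lim_\nu H(X_\nu|G_\nu,R_\nu)/\Lambda_\nu .
\]
From now on, $I(X;Y|G)$ denotes the corresponding limit of mutual informations. All Shannon inequalities remain valid. We write $X\preceq Y$ if $h(X|Y)=0$, and $X\equiv Y$ if also $Y\preceq X$.

A system may be \emph{extended} by adjoining variables, and by adding fresh independent randomness to the background. This changes no existing entropy. \emph{Side information} means any variable in any extension, and $(G,C)$ is a \emph{refinement} of $G$. Side information may have infinite $h$, but all other variables will have finite $h$. Fresh randomness can be counted as part of the side information, so a statement about all side information remains true in every extension. \emph{Conditioning on $G$} means adding $G$ to the background. We use three operations.
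\begin{itemize}
\item \emph{Copying} \cite{zy}. A copy of $C$ over $Y$ is a new variable $C'$ such that $(C',Y,R)$ has the law of $(C,Y,R)$, and $C'$ is conditionally independent of all existing variables given $(Y,R)$.
\item \emph{Optimizing.} As $C$ ranges over all side information, the vectors $(h(X^1|G,C),\dots,h(X^p|G,C))$ form a compact set. Indeed, they are the points whose distance to the corresponding set at index $\nu$ tends to zero.
\item \emph{Passing to the limit.} Suppose that a sequence of systems contains the same finite list of variables, with bounded entropies. From the $m$-th system pick one index at which the scale exceeds $m$ and all joint entropies are within $1/m$ of their limits. In the resulting system, the entropies are the limits over $m$.
\end{itemize}

\subsection{Semistable Tuples}
A \emph{tuple} $X=(X_1,\dots,X_N)$ has one variable for each server, and is also regarded as a single variable. It has $Y$ as a \emph{sub-tuple} if $Y_n\preceq X_n$ for all $n$. The \emph{join} $X\vee Y$ has components $(X_n,Y_n)$. The \emph{excess} of $X$ given $G$ is
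\[
e(X|G)=\sum_n h(X_n|G)-s\,h(X|G).
\]
\begin{definition}
A tuple $X$ is \emph{semistable} if $e(X)=0$ and $e(X|G)\ge0$ for all side information $G$. In that case a sub-tuple $Y$ is \emph{tight} if $e(Y)=0$, and side information $G$ is \emph{neutral} if $e(X|G)=0$.
\end{definition}
A semistable tuple thus satisfies $\sum_nI(X_n;G)\le sI(X;G)$, the inequality that defines the multipartite hypercontractivity ribbon \cite{bg}. The condition ``$e(X|G)\ge0$ for all $G$'' says that the infimum of the normalized excess at index $\nu$ tends to zero. It can therefore be retained when passing to the limit.

If $Y$ is a sub-tuple of $X$ and $C'$ is a copy of $C$ over $(Y,G)$, then
\begin{equation}\label{eq:resample}
I(X;C'|G)=I(Y;C|G),\qquad I(X_n;C'|G)\ge I(Y_n;C|G).
\end{equation}
This is the usual proof that the ribbon is monotone under local operations \cite{bg}.

\begin{lemma}\label{lem:calc}
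Let $Y,Y'$ be sub-tuples of a semistable tuple $X$.
\begin{enumerate}[(a)]
\item $e(Y)\le e(Y|C)$ for all $C$. Hence $e(Y)\le0$, and tight sub-tuples are semistable.
\item $e(Y\vee Y')\ge e(Y)+e(Y')$. Hence joins of tight sub-tuples are tight.
\item After conditioning on a neutral $G$, the tuple $X$ is semistable and tight sub-tuples remain tight.
\item If $Y$ is tight, then it is neutral, and $h(Y'_n|Y)=h(Y'_n|Y_n)$ for all $n$.
\item If $Y$ is tight, is also a sub-tuple of a semistable $X'$, and $I(X;X'|Y)=0$, then $X\vee X'$ is semistable.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), equation \eqref{eq:resample} gives $0\le e(X|C')\le e(Y|C)-e(Y)$. Taking $C=Y$ gives $e(Y)\le 0$. For any two tuples, the chain rule gives
\begin{equation}\label{eq:super}
e(U\vee V|G)\ge e(U|G)+e(V|U,G),
\end{equation}
and (b) follows from (a). For (c) and (d), use the identity
\[
e(X|G)=e(Y|G)+e(X|Y,G)+\sum_nI(X_n;Y|Y_n,G).
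\]
If $Y$ is tight and $G$ is neutral, the terms on the right are nonnegative, so they all vanish. For (e), inequality \eqref{eq:super} gives $e(X\vee X'|G)\ge0$, while
\[
e(X\vee X')\le e(X)+\sum_nh(X'_n|Y_n)-s\,h(X'|Y)=e(X)+e(X')-e(Y)=0.\qedhere
\]
\end{proof}

\subsection{A Lattice Lemma}
A \emph{rank} on a lattice with $0$ and $1$ is a strictly increasing real function $h$ with $h(0)=0$ and $h(u\vee v)+h(u\wedge v)=h(u)+h(v)$. A lattice with a rank is modular. We call $v_1,\dots,v_N$ \emph{balanced with slope $\sigma$} if $h(1)>0$ and
\[
\sum_nh(v_n\wedge u)\le\sigma h(u)\quad\text{for all }u,\text{ with equality for }u=1 .
\]
\begin{lemma}\label{lem:lattice}
The slope of a balanced family of $N$ elements belongs to $\Sigma_N$.
\end{lemma}
The proof, given in Appendix \ref{app:lattice}, carries out the Coxeter reflection of \cite{gp,krs} inside the lattice.

\section{Codes That Meet the Bound}\label{sec:codes}
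The queries are shifted copies of a common random matrix, as in \cite{chy}. We begin with an example.

\noindent\textbf{Example:} Let $N=4$ and $L=6$. Write $W_j=(u_j,v_j,w_j)$, with three row vectors in $\mathbb F_2^2$. For every $j$ the servers store
\[
\begin{array}{|c|c|c|c|}\hline
S_1&S_2&S_3&S_4\\\hline
u_j,\ w_j&v_j&u_j+v_j&v_j+w_j\\\hline
\end{array}
\]
so $s=5/3$. Let $C_1=0$, and let $C_2,C_3,C_4$ be the $2\times3$ matrices that insert a zero in position $3,1,2$, respectively. To retrieve $W_k$, the user draws uniform $2\times3$ matrices $Y_1,\dots,Y_K$. Server $n$ receives $Q_{n,j}=Y_j+\mathbf 1_{j=k}C_n$, and returns $\sum_jz_jQ_{n,j}$ for each kind $z$ of vector it stores. Adding answers gives
\[
(u_k+v_k)C_3+v_kC_2\qquad\text{and}\qquad(v_k+w_k)C_4+v_kC_2 .
\]
The first bit of the former and the second bit of the latter give $v_k$, and then $u_k$ and $w_k$ follow. Hence $d=15/6=5/2$. Memory sharing among the points \eqref{eq:known} gives only $8/3$.

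\begin{proposition}\label{prop:code}
If $s>1$ belongs to $\Sigma_N$, then $d_N(s)\le s/t$.
\end{proposition}
\begin{proof}
The rational points are dense in $\Sigma_N$, so we may assume that $t=b/a$ with positive integers $a,b$. Let $P_1+\dots+P_N=s\,\mathrm{id}$ on $V=\mathbb C^p$, and let $V_n$ be the range of $P_n$. Then $\sum_n\dim V_n=sp$. For a subspace $U$ with orthogonal projection $P_U$,
\[
\sum_n\dim(V_n\cap U)\le\sum_n\operatorname{tr}(P_nP_U)=s\dim U .
\]
Let $Z=\{(v_n)\in\bigoplus_nV_n:\sum_nv_n=0\}$, of dimension $tp$, with coordinate maps $\pi_n:Z\to V_n\subseteq V$. If $Z'\subseteq Z$ and $U=\sum_n\pi_n(Z')$, then
\[
\dim Z'\le\sum_n\dim\pi_n(Z')-\dim U\le t\dim U .
\]
Consider the space $\mathcal B$ of maps $\sum_n\pi_n\otimes C_n$ from $Z\otimes\mathbb C^a$ to $V\otimes\mathbb C^b$, where the $C_n$ are $b\times a$ matrices. Domain and range have equal dimension. Given a subspace $T$ of the domain, let $Z'$ be minimal with $T\subseteq Z'\otimes\mathbb C^a$. Then $\mathcal B(T)=U\otimes\mathbb C^b$, whose dimension is at least $a\dim Z'\ge\dim T$.

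If a space $\mathcal B$ of square complex matrices satisfies $\dim\mathcal B(T)\ge\dim T$ for all $T$, then $\mathcal B\otimes M_m(\mathbb C)$ contains an invertible matrix for some $m$ \cite{dm,iqs}. After multiplying $a$ and $b$ by $m$, some $M=\sum_n\pi_n\otimes C_n$ is therefore invertible. Fix bases. The entries of all these maps and $1/\det M$ generate a finitely generated ring, and its quotient by a maximal ideal is a finite field $\mathbb F$. Over $\mathbb F$ we still have $\sum_n\pi_n=0$ and $M$ invertible.
\begin{itemize}
\item \textbf{Storage:} Each $W_j$ is a linear functional on $V\otimes\mathbb F^b$, and has $pb$ symbols. Server $n$ stores its restriction to $V_n\otimes\mathbb F^b$. The overhead is $s$.
\item \textbf{Retrieval:} The user draws independent uniform $b\times a$ matrices $Y_j$. Server $n$ receives the matrices $Q_{n,j}=Y_j+\mathbf 1_{j=k}C_n$, which are jointly uniform for every $k$. It returns the functional $A_n=\sum_jW_j\circ(\mathrm{id}\otimes Q_{n,j})$ on $V_n\otimes\mathbb F^a$. The user computes
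\[
\sum_nA_n\circ(\pi_n\otimes\mathrm{id})=W_k\circ M
\]
and recovers $W_k$. The download cost is $spa/(pb)=s/t$, for every $K$.\qedhere
\end{itemize}
\end{proof}

\section{The Lower Bound}\label{sec:lower}
Fix a sequence of codes achieving $(s,d)$, and regard it as a system with scale $KL$. Then $h(W)=1$, the storage tuple $S$ satisfies $S\equiv W$, and $e(S)\le0$.

A \emph{block} $B^\tau$ is formed as follows. Draw a uniform label $k$, and then $\lceil\tau K\rceil$ independent query tuples for $W_k$. This randomness is fresh, and is added to the background. The component $B_n^\tau$ consists of the answers of server $n$, so $B^\tau$ is a sub-tuple of $S$. The rounds are exchangeable, and hence the entropies of $B^\tau$ and $B^\tau_n$ are concave in $\tau$. For side information $G$ and a fresh block, define
\begin{align*}
x(G)&=h(W|G),& y_n(G)&=h(S_n|G),\\
\iota(G)&=\lim_{\tau\downarrow0}h(B^\tau|G)/\tau,&\delta_n(G)&=\lim_{\tau\downarrow0}h(B_n^\tau|G)/\tau .
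\end{align*}
Put $y=\sum_ny_n$ and $\delta=\sum_n\delta_n\le d$. By concavity, $h(B^\tau|G)\le\tau\iota(G)$ and $h(B_n^\tau|G)\le\tau\delta_n(G)$. One may think of $\delta$ as the download in a round, and of $\iota$ as the interference in it.

\subsection{A Bound for Every Code}
\begin{lemma}\label{lem:red}
For all side information $G$, we have $\delta(G)-\iota(G)\ge x(G)$.
\end{lemma}
\begin{proof}
Let $0<N\sigma<\tau$. Divide the first rounds of $B^\tau$ into $N$ groups of $\lceil\sigma K\rceil$ rounds. Let $\Gamma$ collect, for each $n$, the answers of server $n$ in the $n$-th group. Let $A$ be the answers in any later round. Conditionally on $G$ and the background,
\[
H(A|\text{earlier rounds})\le H(A|\Gamma,W_k)=H(A|\Gamma)-H(W_k|\Gamma)\le\sum_nH(A_n|\Gamma)-H(W_k|\Gamma).
\]
By concavity, $H(A_n|\Gamma)\le(\delta_n(G)+o(1))L$. The queries behind $\Gamma$ come from different rounds, so by privacy they are jointly independent of $k$. Averaging over $k$ therefore gives
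\[
H(W_k|\Gamma)\ge H(W|\Gamma)/K\ge(x(G)-\sigma d-o(1))L .
\]
Thus $h(B^\tau|G)\le N\sigma d+\tau(\delta(G)-x(G)+\sigma d)$. Let $\sigma\to0$.
\end{proof}

We now split the storage into layers of decreasing redundancy. This is an entropic analogue of the Harder--Narasimhan filtration \cite{hn}. Given side information $G_0,G_1,\dots$, we write $f_j=f(G_j)$ and $\Delta_jf=f_{j-1}-f_j$.

\begin{proposition}\label{prop:hyp}
For all side information $G$,
\begin{equation}\label{eq:hyp}
\iota(G)\ge x(G)/t-e(S|G)/t^2 .
\end{equation}
In particular $d\ge s/t$.
\end{proposition}
\begin{proof}
Let $\lambda_j=N-j(N-1)/m$ for $0\le j\le m$, and let $G_0=G$. Choose $G_j$ to minimize $y-\lambda_jx$ among the refinements of $G_{j-1}$. Since $y\ge x$, we may take $G_m=(G_{m-1},W)$. Minimality gives $\Delta_jy\ge\lambda_j\Delta_jx$, and also
\begin{equation}\label{eq:opt}
\sum_nI(S_n;C|G_j)\le\lambda_jI(W;C|G_j)\quad\text{for all }C.
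\end{equation}
For $j=0$, inequality \eqref{eq:opt} is trivial. By \eqref{eq:resample}, it also holds with a block in place of the storage. Hence $\Delta_j\delta\le\lambda_{j-1}\Delta_j\iota$. With $u_j=\lambda_{j-1}-1$, we obtain
\[
\iota(G)=\sum_j\Delta_j\iota\ge\sum_j\frac{\Delta_j(\delta-\iota)}{u_j}\ge\sum_j\frac{\Delta_jx}{u_j}.
\]
The last step is summation by parts. It uses Lemma \ref{lem:red} and the fact that $1/u_j$ increases with $j$. Next,
\[
\frac1u=\frac2t-\frac u{t^2}+\frac{(u-t)^2}{ut^2},\qquad\sum_ju_j\Delta_jx\le t\,x(G)+e(S|G)+\frac Nm .
\]
Combining these gives
\begin{equation}\label{eq:stab}
\iota(G)\ge\frac{x(G)}t-\frac{e(S|G)}{t^2}-\frac N{mt^2}+\frac1{Nt^2}\sum_j(\lambda_{j-1}-s)^2\Delta_jx .
\end{equation}
Letting $m\to\infty$ proves \eqref{eq:hyp}. For trivial $G$ we get $d\ge\delta\ge1+\iota\ge1+1/t$.
\end{proof}

\subsection{The Case of Equality}
\begin{proposition}\label{prop:eq}
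Suppose that $d=s/t$. Then $S$ is semistable, every block is tight, and $\iota=1/t$ for trivial side information. For every neutral $G$,
\begin{equation}\label{eq:neutral}
\delta(G)=s\,\iota(G),\qquad\iota(G)\ge\frac{x(G)}t,\qquad h(B^\tau|G)\ge\frac{\tau\,x(G)}{t+\tau}.
\end{equation}
\end{proposition}
\begin{proof}
Take $G$ trivial in the previous proof. Equality forces $e(S)=0$, $\iota=1/t$ and $\delta=s/t$. By \eqref{eq:stab}, it also forces $\sum_j(\lambda_{j-1}-s)^2\Delta_jx\le N^2/m$. Given $\epsilon>0$, let $j$ be the first index with $\lambda_j\le s+\epsilon$. Then $1-x_j\le N^2/(m\epsilon^2)$. Any side information $C$ may be taken conditionally independent of $G_j$ given $W$, and then \eqref{eq:opt} yields
\[
\sum_nI(S_n;C)\le N(1-x_j)+(s+\epsilon)I(W;C).
\]
Letting $m\to\infty$ and then $\epsilon\to0$ shows that $S$ is semistable.

Since $\delta=s\iota$, we have $e(B^\tau)=o(\tau)$. By Lemma \ref{lem:calc}(b), $e(B^\tau)\ge p\,e(B^{\tau/p})$ for every integer $p\geq 1$. Letting $p\to\infty$ shows that $B^\tau$ is tight. Lemma \ref{lem:calc}(c) and \eqref{eq:hyp} now give the first two claims of \eqref{eq:neutral}.

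By privacy, further rounds at server $n$ have the same law as its part of a fresh block. Concavity then gives $h(B_n^\tau|G)\ge\tau\delta_n(G,B^\tau)$. Sum over $n$, and note that $(G,B^\tau)$ is neutral. This gives
\[
h(B^\tau|G)\ge\tau\,\iota(G,B^\tau)\ge\tau\big(x(G)-h(B^\tau|G)\big)/t,
\]
which is the third claim.
\end{proof}

\section{Strictness in the Gaps}\label{sec:strict}
Assume from now on that $d=s/t$ and $s\notin\Sigma_N$. Since $e(S)=0$, we have $s\le N$, so $s$ lies in a gap. We derive a contradiction in three stages. First, privacy produces two tuples that differ by a shift. Second, the shift is refined to three tuples that behave like $X$, $Y$ and $X+Y$. Third, such a triple makes common information extractable, so that Lemma \ref{lem:lattice} applies.

\subsection{From Privacy to a Shift}
\begin{definition}
A \emph{shift} is a triple $(X,Y,Z)$ of tight sub-tuples of a semistable tuple such that
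\[
I(X;Z)=I(Y;Z)=0,\qquad X\vee Z\equiv Y\vee Z,\qquad h(Y|X)>0 .
\]
\end{definition}

We want the answer of one server to determine the entire interference that contains it. This may fail for the code itself, but it can be arranged by conditioning. For neutral $G$, put $v(G)=\iota(G)-x(G)/t\ge0$. Call a neutral $G$ \emph{$(n,\gamma)$-optimal} if $I(S_n;C|G)\le\gamma I(W;C|G)$ whenever $(G,C)$ is neutral. For such $G$ and $C$, every tight sub-tuple $Y$ of $S$ satisfies
\begin{equation}\label{eq:gamma}
I(Y_n;C|G)\le\gamma I(Y;C|G).
\end{equation}
To see this, let $C'$ be a copy of $C$ over $(Y,G)$. By \eqref{eq:resample}, $0\le e(S|G,C')\le e(Y|G,C)-e(Y|G)=0$. Thus $(G,C')$ is neutral, and \eqref{eq:resample} gives \eqref{eq:gamma}.

\begin{lemma}\label{lem:step}
For every $\epsilon\in(0,1)$ there are $c(\epsilon),\eta(\epsilon)>0$ with the following property. Let $G$ be neutral, with $\iota(G)>0$ and $v(G)\le\eta(\epsilon)\iota(G)$. Then for each $n$ there are $\gamma\in[0,1]$ and an $(n,\gamma)$-optimal refinement $G'$ of $G$ such that
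\[
\iota(G')\ge c(\epsilon)\iota(G),\qquad v(G')\le\epsilon\,\iota(G'),\qquad0\le\gamma\,\iota(G')-\delta_n(G')\le\epsilon\,\iota(G').
\]
\end{lemma}
The proof is given in Appendix \ref{app:step}.

\begin{proposition}\label{prop:shift}
Some system contains a shift.
\end{proposition}
\begin{proof}
\emph{Step 1: side information.} Fix $\epsilon\in(0,1)$. Choose $\epsilon_N,\dots,\epsilon_1>0$, in this order, so that $\sqrt{\epsilon_n}\le\epsilon\prod_{l>n}c(\epsilon_l)$ for all $n$, and $\epsilon_n\le\eta(\epsilon_{n+1})$ for $n<N$. Trivial side information has $v=0$. Starting from it, apply Lemma \ref{lem:step} to the servers $n=1,\dots,N$ in turn, with parameter $\epsilon_n$. This gives numbers $\gamma_n$ and successive refinements $G_1,\dots,G_N$. Put $G=G_N$ and $\bar\iota=\iota(G)>0$. Then
\begin{equation}\label{eq:choice}
\sqrt{\epsilon_n}\,\iota(G_n)\le\epsilon\bar\iota,\qquad x(G)\ge(1-\epsilon)t\bar\iota .
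\end{equation}

\emph{Step 2: coupled queries.} For small $\tau$, draw a uniform set $J$ of $\lceil\tau K\rceil$ labels. For each $k\in J$ draw a query tuple $q^k$ for $W_k$, and let $A$ be the tuple of all the answers. Draw one more uniform label $j$. For each $n$ and each $k\in J$, draw a query tuple for $W_j$ conditioned to have $n$-th entry $q_n^k$. Privacy makes this possible. For fixed $n$, let $X^n$ be the tuple of answers to these queries. Then $X^n$ is distributed as a block $B^\tau$, and its $n$-th component is $A_n$.

Repeat this construction independently with the same $J$, obtaining $\tilde X^1,\dots,\tilde X^N$, and put $Z=\tilde X^1\vee\dots\vee\tilde X^N$. All labels and queries are added to the background. The tuples $X^n$ and $Z$ are tight, and $h(Z)\le N\tau/t$. Both $A$ and $Z$ determine the messages $W_J$ with labels in $J$. By Han's inequality,
\begin{equation}\label{eq:dec}
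I(A;Z|G)\ge h(W_J|G)\ge\tau x(G).
\end{equation}
By privacy, the queries of $X^n$ are independent of $J$ and of the queries of $Z$. So $X^n$ is a fresh block relative to $(G,Z)$, and \eqref{eq:neutral} gives
\begin{equation}\label{eq:ind}
\tau x(G)/t-O(\tau^2)\le h(X^n|Z,G)\le h(X^n|G)\le\tau\bar\iota .
\end{equation}

\emph{Step 3: $A\vee Z$ is tight.} The bounds \eqref{eq:ind} also hold with trivial side information, where $x=1$ and $\iota=1/t$. They show that $I(A_n;Z)\le I(X^n;Z)=O(\tau^2)$. Hence
\[
\sum_nh(A_n|Z)\ge s\,h(B^\tau)-O(\tau^2)\ge s\tau/t-O(\tau^2).
\]
Also $h(A|Z)\le h(A|W_J)\le\tau(d-1)=\tau/t$. By \eqref{eq:super}, $e(A\vee Z)\ge-O(\tau^2)$. Splitting $J$ into $p$ parts expresses $A\vee Z$ as a join of $p$ instances of the same construction with $\tau/p$. Lemma \ref{lem:calc}(b) then gives $e(A\vee Z)\ge-O(\tau^2/p)$ for every $p$. So $A\vee Z$ is tight. Since $(G,Z)$ is neutral, it follows that
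\begin{equation}\label{eq:size}
h(A|Z,G)=\frac1s\sum_nh(A_n|Z,G)\le\frac\tau s\,\delta(G)=\tau\bar\iota .
\end{equation}

\emph{Step 4: a dichotomy for each server.} The side information $C=(G,A,Z)$ is a neutral refinement of $G_n$, and it determines the $n$-th component of $X^n$. By \eqref{eq:gamma} and Lemma \ref{lem:step},
\[
\gamma_nh(X^n|C)\le\gamma_nh(X^n|G_n)-h(A_n|G_n)\le\tau\epsilon_n\iota(G_n)+o(\tau).
\]
On the other hand, $h(A_n|G)\le\tau\delta_n(G_n)\le\tau\gamma_n\iota(G_n)$. Use the first bound if $\gamma_n\ge\sqrt{\epsilon_n}$, and the second otherwise. With \eqref{eq:choice}, this gives
\begin{equation}\label{eq:dich}
\min\{h(X^n|A,Z,G),\ h(A_n|G)\}\le\epsilon\tau\bar\iota+o(\tau).
\end{equation}

\emph{Step 5: the limit.} Condition on $G$ and multiply the scale by $\tau\bar\iota$. Pass to the limit as $\epsilon\to0$, with $\tau$ small enough in terms of $\epsilon$ and $G$. The tuple $X^1\vee\dots\vee X^N\vee Z$ remains semistable, and the $X^n$ and $Z$ remain tight. By \eqref{eq:choice}--\eqref{eq:size},
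\[
h(X^n|Z)=h(X^n)=1,\qquad h(A|Z)\le1,\qquad I(A;Z)\ge t .
\]
Call $n$ active if $h(A_n)>0$. For active $n$, \eqref{eq:dich} gives $X^n\preceq A\vee Z$, and comparing entropies gives $X^n\vee Z\equiv A\vee Z$. Suppose that the $X^n$ with active $n$ were all equivalent. Then $A$ would be trivial or determined by one of them, and so $I(A;Z)=0$, a contradiction. Two inequivalent ones form a shift together with $Z$.
\end{proof}

\subsection{From a Shift to a Triangle}
\begin{definition}
A \emph{triangle} is a triple of tight sub-tuples of a semistable tuple that have positive entropy, are pairwise independent, and are such that any two determine the third.
\end{definition}

In a shift, $Y$ reveals a part of $Z$ once $X$ is known. For a nonlinear code, which part is revealed might depend on the value of $X$. The next lemma rules this out when $s$ is in a gap.

Let $X,Y,Z$ be tight sub-tuples of a semistable tuple, with $I(X;Z)=0$ and $Y\preceq X\vee Z$. A \emph{twin} of $(X,Y)$ over $Z$ is a pair $(X',Y')$ in an extension with three properties:
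\begin{itemize}
\item $(X',Y',Z,R)$ has the law of $(X,Y,Z,R)$;
\item $I(X,X';Z)=0$;
\item $(X_n,X_n',Y_n)\equiv(X_n,X_n',Y_n')$ for every $n$.
\end{itemize}
\begin{lemma}\label{lem:twin}
If $s>1$ lies in a gap, there are twins with $I(X;X')$ arbitrarily small.
\end{lemma}
The proof is given in Appendix \ref{app:twin}.

\begin{proposition}\label{prop:tri}
Some system contains a triangle.
\end{proposition}
\begin{proof}
Let $(X,Y,Z)$ be a shift, and note that $h(X)=h(Y)$. Build a chain $X^0,X^1,\dots$ with increments $Z^1,Z^2,\dots$ as follows. The triple $(X^{i-1},X^i,Z^i)$ has the law of $(X,Y,Z)$ for odd $i$, and of $(Y,X,Z)$ for even $i$. The pair $(X^i,Z^i)$ is conditionally independent of the past given $X^{i-1}$. Each $Z^i$ is then independent of the past. By Lemma \ref{lem:calc}(e), the join of any initial segment of the chain is semistable.

Put $a_m=h(X^{2m}|X^0)$. By data processing, $a_m$ is nondecreasing and $a_1\ge h(Y|X)>0$. Also $a_m\le h(X)$, so $a_m$ has a limit $a>0$.

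Fix $m$ and condition on $X^0$. Put $U=X^{2m}$, $V=X^{4m}$ and $T=Z^{2m+1}\vee\dots\vee Z^{4m}$. These tuples are tight, and
\[
I(U;T)=0,\quad U\vee T\equiv V\vee T,\quad h(U)=h(V|U)=a_m,\quad h(V)=a_{2m}.
\]
Let $(U',V')$ be a twin of $(U,V)$ over $T$ with $I(U;U')\le1/m$. Then $I(U';U,V)\le I(U';U,T)\le1/m$. Moreover,
\[
h(V'|U')=a_m,\qquad e(V'|U')=e(V|U)=0,
\]
and, since $V'\preceq(U',T)$,
\[
h(V,V'|U')\ge h(V'|U')+h(V|T,U')=a_m+h(U|U')\ge2a_m-1/m .
\]

Now condition on $U'$ as well. Every joint entropy of components of $U$ and $V$ changes by at most $1/m$, and $e(U\vee V|C)\ge0$ still holds for all $C$. By the twin property, $V'$ becomes a sub-tuple of $U\vee V$, and $U\vee V'\equiv U\vee V$.

Pass to the limit as $m\to\infty$. Then $U\vee V$ is semistable and $U,V,V'$ are tight. Each of the three has entropy $a$, while each pair and the whole triple have entropy $2a$. They form a triangle.
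\end{proof}

\subsection{From a Triangle to a Modular Lattice}
We need a form of the Ahlswede--K\"orner lemma (see \cite{mmrv}).
\begin{lemma}\label{lem:ak}
If $I(E;P)=I(E;Q)=I(E;P,Q)=c$, then some extension contains a variable $M$ with $h(M)=c$, $M\preceq P$ and $M\preceq Q$.
\end{lemma}
\begin{proof}
Apply the strong functional representation lemma \cite[Theorem 1]{le} at each index, conditionally on $R$. It gives finite independent randomness $\Omega$ and a function $M$ of $(P,Q,\Omega,R)$ such that $(M,P,Q,R)$ has the law of $(E,P,Q,R)$ and
\[
H(M|\Omega,R)\le i+\log_2(i+1)+4,\qquad i=H(E|R)-H(E|P,Q,R).
\]
Add $\Omega$ to the background. The scale tends to infinity, so $h(M)\le c$. Since $\Omega$ is independent of $(P,Q,R)$, we also have $I(M;P)\ge c$ and $I(M;Q)\ge c$.
\end{proof}

Fix a triangle $(X,Y,Z)$. A \emph{slice} is a triple $P=(P^X,P^Y,P^Z)$ with $P^X\preceq X$, $P^Y\preceq Y$ and $P^Z\preceq Z$, any two entries of which determine the third. The entries are pairwise independent, so they have a common entropy, which we denote by $h(P)$. The entrywise join of two slices is a slice. The next lemma is an entropic counterpart of Mal'tsev's theorem that the congruences of a quasigroup permute \cite{maltsev}.

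\begin{lemma}\label{lem:meet}
For any slices $P,Q$, some extension contains a slice $M$, entrywise below both, with $h(M)=h(P)+h(Q)-h(P\vee Q)$.
\end{lemma}
\begin{proof}
Let $c=h(P)+h(Q)-h(P\vee Q)$ and $E=(P^X,Q^Y)$. Given $Z$, the variables $Q^Y$ and $Q^X$ are equivalent. Hence
\[
I(E;Z)=h(P)+h(Q)-h(P^X,Q^X|Z)=c .
\]
Given $P^Z$, the variable $E$ is determined by $Y$, so $I(E;Z|P^Z)\le I(Y;Z|P^Z)=0$. In the same way $I(E;Z|Q^Z)=0$. Thus Lemma \ref{lem:ak} applies to $P^Z$ and $Q^Z$, and gives a variable $M^Z$ of entropy $c$ below both. By symmetry we obtain $M^X$ and $M^Y$.

Both $(P^X,P^Y)$ and $(Q^X,Q^Y)$ determine $M^Z$. Since $X$ and $Y$ are independent,
\begin{align*}
h(M^Z|M^X,M^Y)&\le I(P^X,P^Y;Q^X,Q^Y|M^X,M^Y)\\
&=I(P^X;Q^X|M^X)+I(P^Y;Q^Y|M^Y)=0 .
\end{align*}
The other two conditions follow by symmetry, so $M$ is a slice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
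Propositions \ref{prop:code} and \ref{prop:hyp} give the inequality, with equality on $\Sigma_N$. Suppose that equality holds at some $s\notin\Sigma_N$, and let $(X,Y,Z)$ be a triangle from Proposition \ref{prop:tri}. By Lemma \ref{lem:calc}(d), each $v_n=(X_n,Y_n,Z_n)$ is a slice.

Start from these slices and the trivial one, and close the family under joins and Lemma \ref{lem:meet}. This takes countably many extensions, of which we perform the first $\nu$ at index $\nu$. Identify equivalent slices. The slice $M$ in Lemma \ref{lem:meet} is the greatest lower bound of $P$ and $Q$. Indeed, any lower bound $M'$ satisfies $h(M\vee M')\le I(P^X;Q^X)=h(M)$.

We thus obtain a lattice with rank $h$, whose top element is $(X,Y,Z)$. Since $X$ is semistable, every element $u$ satisfies
\[
\sum_nh(v_n\wedge u)=\sum_nI(X_n;u^X)\le s\,h(u),
\]
with equality at the top. So $v_1,\dots,v_N$ are balanced with slope $s$. By Lemma \ref{lem:lattice}, $s\in\Sigma_N$, a contradiction.
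\end{proof}

\section{Conclusion}\label{sec:concl}
With many messages and arbitrary codes, the storage rate $1/s$ and the retrieval rate $1/d$ sum to at most one. They can sum to exactly one precisely when $s\in\Sigma_N$, and linear codes then suffice.

The exact value of $d_N(s)$ inside the gaps is not settled here. It is infinite for $s<N/(N-1)$ by \cite{tian}. In every other gap it lies strictly above the hyperbola, and by memory sharing it is at most the chord between the endpoints. We conjecture that the chord is optimal. Our proof uses compactness and gives no explicit distance from the hyperbola, so this conjecture calls for a quantitative version of Section \ref{sec:strict}.

\appendices
\section{Proof of Lemma \ref{lem:lattice}}\label{app:lattice}
Clearly $0\le\sigma\le N$. Reversing the lattice and using the rank $h(1)-h$ gives a balanced family with slope $N-\sigma$. It therefore suffices to exclude the gaps $(\xi_j,\xi_{j+1})$ with $\xi_{j+1}\le2$. We use two facts.

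\emph{Projections.} If $u\le w_1\vee\dots\vee w_m$, put $u_n=w_n\wedge(u\vee\bar w_n)$, where $\bar w_n=\bigvee_{l\ne n}w_l$. By the modular law,
\[
u_1\vee\bar w_1=(w_1\vee\bar w_1)\wedge(u\vee\bar w_1)\ge u .
\]
So $w_1$ can be replaced by $u_1$. Repeating this for each index shows that $u\le\bigvee_nu_n$. If the $w_n$ are independent, meaning that $w_n\wedge\bar w_n=0$ for all $n$, then also
\begin{equation}\label{eq:proj}
h(u_n)=h(u\vee\bar w_n)-h(\bar w_n)=h(u)-h(u\wedge\bar w_n).
\end{equation}

\emph{Independence.} If $\sigma<m/(m-1)$, then any $m$ members $w_1,\dots,w_m$ of the balanced family are independent. To see this, put $z_n=w_n\wedge\bar w_n$ and $z=\bigvee_nz_n$. Projecting $z_n$ onto the $w_l$ with $l\ne n$ shows that $z_n\le\bigvee_{l\ne n}z_l$. Hence $h(z)\le\sum_{l\ne n}h(z_l)$. Summing over $n$ gives $m\,h(z)\le(m-1)\sigma h(z)$, so $z=0$.

We now argue by induction on $j$. If $0<\sigma<1$, some $v_n$ is nonzero, and $u=v_n$ violates the balance inequality. If $1<\sigma<N/(N-1)$, all the $v_n$ are independent, so $\sum_nh(v_n)\le h(1)$, a contradiction.

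Let $j\ge2$, so that $N\ge3$. The group $v_1,v_2$ is independent because $\sigma<2$. The group $v_3,\dots,v_N$ is independent as well: this is trivial for $N=3$, and otherwise $\sigma<\frac{N-2}{N-3}$. Put
\[
k=(v_1\vee v_2)\wedge(v_3\vee\dots\vee v_N),\qquad k_n=k\wedge\bar v_n,
\]
where $\bar v_n$ is the join of the other members of the group containing $v_n$. By independence, $h(k)\ge(\sigma-1)h(1)>0$.

Let $u\le k$, with projections $u_n\le v_n$ taken within each group. Both $u_1\vee u_2$ and $u_3\vee\dots\vee u_N$ lie above $u$, so $h(\bigvee_nu_n)\le\sum_nh(u_n)-h(u)$. The balance inequality gives $\sum_nh(u_n)\le\sigma h(\bigvee_nu_n)$. Hence
\[
\sum_nh(u_n)\ge\frac\sigma{\sigma-1}h(u).
\]
Equality holds for $u=k$, because $\sum_nh(u_n)\le\sigma h(1)\le\frac{\sigma}{\sigma-1}h(k)$. By \eqref{eq:proj}, the elements $k_1,\dots,k_N$ are balanced in the interval $[0,k]$, with slope $N-\sigma/(\sigma-1)$. This increasing function of $\sigma$ maps $\xi_i$ to $\xi_{i-2}$. The new slope thus lies in $(\xi_{j-2},\xi_{j-1})$, contradicting the induction hypothesis.\hfill$\square$

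\section{Proof of Lemma \ref{lem:step}}\label{app:step}
Put $c=\exp(-2/\epsilon)$, $\zeta=\epsilon c/4$ and $\eta=\zeta^2/(N+1)$. Let $\gamma_j=1-j/m$ for $0\le j\le m$, and let $G_0=G$. Choose $G_j$ to minimize $y_n-\gamma_jx$ among the neutral refinements of $G_{j-1}$, with $G_m=(G_{m-1},W)$. The minimum exists because neutrality is a closed condition. Each $G_j$ is $(n,\gamma_j)$-optimal, trivially so for $j=0$, and $\Delta_jy_n\ge\gamma_j\Delta_jx$. Applying \eqref{eq:gamma} to blocks gives
\[
b_j\triangleq\gamma_{j-1}\Delta_j\iota-\Delta_j\delta_n\ge0 .
\]
Summation by parts gives
\begin{align}
\gamma_j\iota_j-\delta_n(G_j)&=\sum_{l>j}b_l+\frac1m\sum_{l>j}\iota_l,\label{eq:slack}\\
x_0-y_n(G)&\le\frac1m\sum_{l>0}x_l+\frac{x_0}m .\notag
\end{align}
Take $j=0$ in \eqref{eq:slack} and subtract $1/t$ times the second line. Since $x_0/t\le\iota_0$, we obtain
\begin{equation}\label{eq:budget}
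0\le\sum_{l>0}b_l+\frac1m\sum_{l>0}v_l\le v_0+\frac{\iota_0}m+\frac{y_n(G)}t-\delta_n(G).
\end{equation}
Letting $m\to\infty$ shows that $\delta_n(G)-y_n(G)/t\le v_0$, and this holds for every server $n$. These $N$ differences sum to $sv_0\ge0$, so each of them is at least $-(N-1)v_0$. For $m\ge1/\eta$, the right side of \eqref{eq:budget} is therefore at most $Nv_0+\iota_0/m\le\zeta^2\iota_0$.

Call an index $l$ good if $v_l\le\zeta\iota_0$. The index $0$ is good, and by \eqref{eq:budget} at most $\zeta m$ indices are not. Choose a good $j$ maximizing $\iota_j\exp(2j/(\epsilon m))$. Comparison with the index $0$ gives $\iota_j\ge c\,\iota_0$, and hence $v_j\le\epsilon\iota_j$. In \eqref{eq:slack}, the terms $\iota_l/m$ with good $l$ contribute at most
\[
\frac{\iota_j}m\sum_{i\ge1}\exp\Big(-\frac{2i}{\epsilon m}\Big)\le\frac{\epsilon\iota_j}2 .
\]
All the remaining terms contribute at most $(\zeta+\zeta^2)\iota_0\le\epsilon\iota_j/2$. Thus $G'=G_j$ and $\gamma=\gamma_j$ have the required properties.\hfill$\square$

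\section{Proof of Lemma \ref{lem:twin}}\label{app:twin}
\emph{A vanishing property.} There is $r\in\{1,2\}$ with $rs<N$ such that any semistable tuple $Q$ with $r$ components of zero entropy has $h(Q)=0$.

If $s>N-2$, take $r=1$. For each of the other $N-1$ components,
\[
0\le e(Q|Q_n)\le(N-2-s)h(Q|Q_n),
\]
so $h(Q_n)=h(Q)$. Hence $(N-1)h(Q)=s\,h(Q)$. As $s$ is not an integer, $h(Q)=0$.

Otherwise $N\ge4$ and $s<\xi_\infty\le\frac{N-2}{N-3}\le 2$, and we take $r=2$. Let $Q_{-n}$ consist of all components but $Q_n$. Then $0\le e(Q|Q_{-n})=(1-s)h(Q|Q_{-n})$, so $h(Q)\le\sum_{l\ne n}h(Q_l)$. Summing over the other $N-2$ components gives $(N-2)h(Q)\le(N-3)s\,h(Q)$. Again $h(Q)=0$.

\emph{Improving a twin.} The pair $(X,Y)$ is a twin of itself. It therefore suffices to turn any twin $(X',Y')$ into a twin $(X'',Y'')$ with $I(X;X'')\le\frac{rs}NI(X;X')$.

Since $X$ is semistable, there is a set $\mathcal P$ of $r$ servers with
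\[
\sum_{n\in\mathcal P}I(X_n;X'_n)\le\frac{rs}NI(X;X').
\]
For each $n\in\mathcal P$ in turn, let $(E_n,F_n)$ be a copy of $(X'_n,Y'_n)$ over $(X_n,Y_n,Z)$. Write $E$ and $F$ for the two collections. Then let $(X'',Y'')$ be a copy of $(X,Y)$ over $(E,F,Z)$. The first twin property holds by construction.

By Lemma \ref{lem:calc}(d), $Y_n\preceq(X_n,Z_n)$, and so $F\preceq(E,Z)$. Also
\[
I(E_n;Y_n,Z|X_n)=I(X'_n;Z|X_n)=0 .
\]
By the chain rule, $I(X,E;Z)=0$ and $I(X;E)\le\sum_{n\in\mathcal P}I(X_n;X_n')$. Next,
\[
I(X'';X,Z|E)\le I(X'';F,Z|E)+I(X'';X|E,F,Z)=I(X;Z|E)=0 .
\]
Therefore
\begin{equation}\label{eq:keys}
I(X,X'',E;Z)=0,\qquad I(X;X'')\le I(X;E)\le\frac{rs}NI(X;X').
\end{equation}
This gives the second twin property and the required bound.

It remains to verify the third property. Put $\Theta=(X,X'')$. By \eqref{eq:keys}, $\Theta$ is neutral for $Z$. Given $\Theta$, both $Y$ and $Y''$ are sub-tuples of $Z$. They are tight, since $I(Y;X''|X)=0$ gives $e(Y|\Theta)=e(Y|X)=0$, and likewise for $Y''$. By Lemma \ref{lem:calc}, $Y''$ is semistable given $(\Theta,Y)$.

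For $n\in\mathcal P$, the twin property of $(X',Y')$ and the two copying steps give
\[
F_n\preceq(X_n,E_n,Y_n),\qquad Y''_n\preceq(X''_n,E_n,F_n).
\]
Thus $h(Y''_n|\Theta,Y,E)=0$. We may drop $E$, because $I(E;Y,Y''|\Theta)\le I(E;Z|\Theta)=0$. So $r$ components of $Y''$ vanish given $(\Theta,Y)$, and the vanishing property yields $h(Y''|\Theta,Y)=0$. Since $h(Y''|\Theta)=h(Y|X)=h(Y|\Theta)$, the tuples $Y$ and $Y''$ are equivalent given $\Theta$.

By Lemma \ref{lem:calc}(d), $Y_n$ and $Y_n''$ are then equivalent given $\Theta$, for every $n$. Finally, $(Y_n,Y_n'')\preceq(X_n,X_n'',Z)$ and $I(\Theta;Z|X_n,X_n'')=0$. We may therefore replace $\Theta$ by $(X_n,X_n'')$, which gives the third property.\hfill$\square$

\end{document}
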